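\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nc}[1]{\langle #1\rangle}

\title{Asymptotic enumeration of connected uniform hypergraphs\\ with arbitrary edge size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic number of connected $k$-uniform hypergraphs on $[N]$ with $M$ edges, for all $3\le k\le N$ and all $M$. Formulae of this kind were previously known for fixed $k$. When the average degree is bounded and $k\le N/2$, our relative error is $O(1/\ell)$, where $\ell=(k-1)M-N$, and this order is attained. The proof multiplies the generating function of all hypergraphs by a signed copy of itself. This cancels the tree components exactly, and leaves coefficients that are point probabilities of sums of independent Bernoulli and geometric variables.
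\end{abstract}

\section{Introduction}

The asymptotic number of connected graphs with given order and size was found by Wright~\cite{W} for graphs close to trees, and by Bender, Canfield and McKay~\cite{BCM} in general. The error terms were later improved by Pittel and Wormald~\cite{PW} and by de Panafieu~\cite{dP2}. For $k$-uniform hypergraphs with $N$ vertices and $M$ edges, progress has been measured by the \emph{excess} $\ell=(k-1)M-N$. Karo\'nski and \L uczak~\cite{KL} treated $\ell=o(\ln N/\ln\ln N)$, and Andriamampianina and Ravelomanana~\cite{AR} reached $\ell=o(N^{1/3})$. Behrisch, Coja-Oghlan and Kang~\cite{BCK} dealt with $\ell=\Theta(N)$. Sato and Wormald~\cite{SW} used cores and kernels for $k=3$ and $N^{1/3}\ln^2N\ll\ell\ll N$. Bollob\'as and Riordan~\cite{BR1,BR2} completed the picture for each fixed $k$ by covering $1\ll \ell\ll N$ and $\ell\gg N$.

In all this work $k$ is fixed, and the formulae in \cite{BCK,BR1,BR2,SW} have relative error $o(1)$. For growing $k$, Bergman and Leskel\"a~\cite{BL} located the connectivity threshold, but we know of no asymptotic count below it.

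In this paper we remove the restriction on $k$. We obtain asymptotic formulae for every $k=k(N)\ge3$ and every $M=M(N)$, with error bounds that do not depend on $k$. For fixed $k$ and $M=O(N)$, which includes the ranges of \cite{BCK,BR1,SW}, the error becomes $O(1/\ell)$.

Several ingredients are borrowed. Generating functions for cores and kernels go back to Wright~\cite{W}, and were applied to hypergraphs in \cite{AR,dP1}. As in \cite{dP2,PW}, we count a class without trees or unicyclic components and then show that most of its members are connected. Writing an alternating sum as a sum of residues is the N\"orlund--Rice method. Reading a real-rooted polynomial as a sum of Bernoulli variables is due to Harper~\cite{H}, and Vatutin and Mikhailov~\cite{VM} did this for uncovered points. The main new step is the cancellation in Section~\ref{sec:cancel}. In the Airy function description of connected graphs~\cite{FSS}, it is analogous to forming the product $\mathrm{Ai}\cdot\mathrm{Bi}$.

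\section{Main result}

A \emph{$k$-uniform hypergraph} on $[N]$ is a set of $k$-subsets of $[N]$, called \emph{edges}. It is \emph{connected} if, whenever $[N]$ is split into two nonempty parts, some edge meets both. Let $C_k(N,M)$ be the number of connected ones with $M$ edges. We write $(t)_k=t(t-1)\cdots(t-k+1)$ and $t^{(k)}=t(t+1)\cdots(t+k-1)$, and put
\[
q=k-1,\qquad \ell=qM-N,\qquad \mu=N(1-k/N)^M .
\]
Connectedness requires $\ell\ge-1$, and $\mu$ is the expected number of vertices missed by $M$ independent random edges. For $s>0$ let
\[
D(s)=(N+s)_k-s^{(k)},\qquad
\Psi(s)=M\ln D(s)+s\ln s-(N+s)\ln(N+s)+N .
\]
If $\ell\ge1$, then $\Psi$ attains a minimum on $(0,\infty)$, because $\Psi'(0^+)=-\infty$ and $\Psi(s)\sim\ell\ln s$ as $s\to\infty$. Finally, let $g(M,\ell)$ count the ordinary connected loopless multigraphs on $[M]$ with $M+\ell$ edges, where each edge of multiplicity $i$ contributes a weight $1/i!$.

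Throughout, implied constants are absolute unless a subscript indicates otherwise.

\begin{thm}\label{thm:main}
There is an absolute constant $L_0$ such that the following hold whenever $3\le k\le N$, $\ell\ge-1$ and $M\le\binom Nk$.
\begin{enumerate}
\item[(a)] Suppose that $\ell\ge L_0$ and $\mu\ge L_0$. Let $s$ minimise $\Psi$, and let $\lambda=kqM s^{(k)}/(sD(s))$. Then
\[
C_k(N,M)=\Big(1+O\Big(\frac1\ell+\frac1\mu\Big)\Big)\,\frac{N!}{M!\,k!^M}\cdot
\frac{(1-\lambda)\,e^{\lambda+\Psi(s)}}{\sqrt{2\pi s(N+s)\Psi''(s)}} .
\]
\item[(b)] If $\mu\le N^{1/10}$, then
\[
C_k(N,M)=\big(1+O(N^{-1/10})\big)\,e^{-\mu}\binom{\binom Nk}{M}.
\]
\item[(c)] If $\ell$ is fixed, then
\[
C_k(N,M)=\big(1+O_\ell(N^{-1/4})\big)\,\frac{N!}{M!\,q!^M}\Big(\frac NM\Big)^Mq^{2\ell}\,g(M,\ell).
\]
\end{enumerate}
\end{thm}

The three parts leave no gap. Every sequence of parameters with $N\to\infty$ has a subsequence on which $\ell$ is constant, or $\mu$ is bounded, or both tend to infinity. If $k\le N/2$ and the average degree $kM/N$ is bounded, then $\mu$ has order $N$, so the error in (a) has order at most $1/\ell$. We show in Section~\ref{sec:sharp} that this order is attained. Most of the paper is devoted to part (a).

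\section{Relation to known formulae}

For fixed $k\ge3$ and $\ell\to\infty$, the results of \cite{BCK,BR1,BR2} are gathered in \cite{BR2} into one statement. Let $\bar d=kM/N$ and define $\xi\in(0,1)$ by $(1-\xi^k)\ln(1/\xi)=\bar d(1-\xi^q)(1-\xi)$. Then the proportion of hypergraphs that are connected is asymptotic to
\[
\frac{A_1e^{A_3}}{\sqrt{A_2}}\Big(\frac{1-\xi^k}{(1-\xi)^k}\Big)^M\big(\xi^{\xi/(1-\xi)}(1-\xi)\big)^N,
\]
where
\begin{gather*}
A_1=1-\xi^k-q\bar d(1-\xi)\xi^q,\qquad A_3=\frac{q\bar d(\xi+\xi^q-2\xi^k)}{2(1-\xi^k)},\\
A_2=\big(1-\xi^k+q\bar d(\xi-\xi^q)\big)(1-\xi^k)-k\bar d\,\xi(1-\xi^q)^2 .
\end{gather*}
We compare this with (a) when $\ell=\Theta(N)$. With $z=N+s$ we have
\[
D(s)=z^k-s^k-\binom k2(z^q+s^q)+O_k(z^{k-2}),
\]
so $\Psi'(s)=0$ gives $s/z\sim\xi$. Hence $1-\lambda\sim A_1/(1-\xi^k)$ and $sz\Psi''(s)\sim NA_2/(1-\xi^k)^2$. The second-order terms of $D(s)$ and $(N)_k$ combine with $e^\lambda$ to give $e^{A_3}$, and the two formulae agree. Our proof does not use the known one.

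\section{Basic definitions and results for cores}

We use the word \emph{multigraph} for a sequence of $m$ ordered $k$-tuples, each made of distinct elements of $[n]$. It is \emph{simple} if no two tuples have the same underlying set. Let $C^*(n,m)$ be the number of connected multigraphs.

\begin{lem}\label{lem:simple}
We have $\big(1-\binom m2/\binom nk\big)C^*(n,m)\le m!\,k!^m\,C_k(n,m)\le C^*(n,m)$.
\end{lem}
\begin{proof}
The middle term counts the simple connected multigraphs. Two specified edges have the same underlying set in $k!\,C^*(n,m-1)$ connected multigraphs. Also $C^*(n,m)\ge(n)_kC^*(n,m-1)$.
\end{proof}

For a formal power series $F(x,y)$, put
\[
[F]_{n,m}=m!\,[x^ny^m]F,\qquad \nc{F}_{n,m}=\frac{[F]_{n,m}}{(kq)^m\,m!\,e^{n/q}} .
\]
The \emph{excess} of $x^ny^m$, and of the pair $(n,m)$, is $qm-n$. We write $F_\ell$ for the part of $F$ with excess $\ell$. Let $[H]_{n,m}=(n)_k^m/n!$ and $[C]_{n,m}=C^*(n,m)/n!$, so that $H=e^C$.

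The series $C_{-1}$ counts trees. Rooting at a vertex and at an edge shows that $T=x\partial_xC_{-1}$ satisfies
\[
T=xe^{u/q},\quad\text{where } u=kq\,yT^q,\qquad\text{and}\qquad y\partial_yC_{-1}=yT^k .
\]
Since $u=kq\,yx^qe^u$, Lagrange inversion gives, for any power series $A$ and $qm-n=\ell$,
\begin{equation}\label{eq:lagrange}
[T^{-\ell}A(u)]_{n,m}=(kq)^m\,m!\,[u^m]\,A(u)(1-u)e^{nu/q}.
\end{equation}
We also use the derivation $\Dc=kq\,y\partial_y-x\partial_x$. It multiplies $x^ny^m$ by $kqm-n$, and $\Dc C_{-1}=-T(1-u)$.

The \emph{incidence graph} of a multigraph is the simple bipartite graph in which each \emph{edge-node} is joined to its $k$ \emph{vertex-nodes}. We call its $2$-core the \emph{core}. If the multigraph is connected with excess $\ell\ge0$, its core $K$ is connected and has $\ell$ more edges than nodes. Let $c(K)$ be the number of edge-nodes of $K$.

To rebuild the multigraph from $K$, attach a rooted tree to each vertex-node. For an edge-node of degree $j$, place its $j$ neighbours in the tuple and fill the other positions with rooted trees. Such a node has weight $y(k)_jT^{k-j}=(k-2)_{j-2}\,uT^{1-j}$. Therefore
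\begin{equation}\label{eq:cores}
C_\ell=T^{-\ell}\sum_K\frac{u^{c(K)}}{|\mathrm{Aut}\,K|}\prod_{\text{edge-nodes }e}(k-2)_{\deg e-2}\qquad(\ell\ge0),
\end{equation}
summed over isomorphism classes of cores. In particular $C_0=\sum_{c\ge2}u^c/(2c)$, and so
\[
W_0:=e^{2C_0}=\frac{e^{-u}}{1-u}.
\]

Call a series of excess $\ell\ge1$ \emph{admissible} if it is a nonnegative linear combination of the series $T^{-\ell}u^i(1-u)^{-r}$ with integers $0\le r\le5\ell$ and $(\ell+k)/q\le i\le9\ell$. Products of admissible series are admissible.

\begin{lem}\label{lem:adm}
For $\ell\ge1$, both $C_\ell$ and $\Dc C_\ell$ are admissible.
\end{lem}
\begin{proof}
Suppressing the nodes of degree $2$ in $K$ gives the \emph{kernel}, which has at most $2\ell$ nodes and $3\ell$ edges. Group the cores by the kernel, the types of its nodes, and whether each suppressed path has length $1$, $2$ or more. These data decide whether $K$ is simple. A path of length more than $2$ contributes $u/(1-u)$ or $u^2/(1-u)$.

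Each group thus contributes a multiple of $T^{-\ell}u^i(1-u)^{-r}$ with $i\le8\ell$ and $r\le3\ell$. If the multiple is nonzero, some connected multigraph has $i$ edges and $qi-\ell$ vertices, so $qi-\ell\ge k$. The claim for $\Dc C_\ell$ follows from
\[
\Dc\big(T^{-\ell}A(u)\big)=T^{-\ell}\Big(\frac{q\,(quA'-\ell A)}{1-u}+k\ell A\Big).\qedhere
\]
\end{proof}

Let $F=T^{-\ell}\sum_ca_cu^c$ be admissible, let $qm-n=\ell$, and put $v=n/q-1$. By \eqref{eq:lagrange},
\begin{equation}\label{eq:law}
[W_0F]_{n,m}=(kq)^m\,m!\sum_{b\ge0}a_{m-b}\frac{v^b}{b!}.
\end{equation}
When this is positive, let $b$ be a random variable whose probabilities are proportional to the terms of the sum. It plays the role of the number of edges outside the core. For $0<\gamma\le1$ set
\[
c=m-b,\qquad\theta=\frac bv,\qquad
\chi(\gamma)=\E\Big[\Big(1-\frac b{v+\gamma}\Big)\Big(1+\frac\gamma v\Big)^b\Big],
\]
and let $\eps=\eps(n,m)=\min\{1,\sqrt{\ell/m}\}$.

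\begin{lem}\label{lem:b}
\begin{enumerate}
\item[(i)] We have $0\le\theta<1$ and $1-\theta\le c/m$. If $n\le2q$, then $\theta=0$.
\item[(ii)] We have $[F]_{n,m}=\chi(1)[W_0F]_{n,m}$ and $[T(1-u)W_0F]_{n+1,m}=\chi(1/q)[W_0F]_{n,m}$. Both left sides vanish if \eqref{eq:law} does.
\item[(iii)] For $t\ge0$ we have $\P(c\ge21\eps m+t)\le e^{-\eps t}$. Moreover $\chi(\gamma)=O(\eps)$.
\item[(iv)] For an integer $1\le i<v$, let $r_i=e^i(b)_i(v-i)^{b-i}v^{-b}$. Then $r_1\ge\theta$ and
\[
\E r_i=\nc{W_0F}_{n-qi,m-i}\big/\nc{W_0F}_{n,m}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
If $a_c\ne0$, then $n-qb=qc-\ell\ge k$, so $b<v<m$. This gives (i). The identities in (ii) and (iv) come from \eqref{eq:lagrange}, and $r_1=e\theta(1-1/v)^{b-1}\ge\theta$.

For the tail bound we may assume that $\ell<m$ and $F=T^{-\ell}u^i(1-u)^{-r}$ with $r\ge1$. For $20\eps m\le c<m$, the probabilities of the values $c+1$ and $c$ have ratio
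\[
\frac{c-i+r}{c-i+1}\cdot\frac{m-c}{v}\le\Big(1+\frac{10\ell}c\Big)\frac{m-c}{m-2\ell}\le\Big(1+\frac\eps2\Big)(1-18\eps)\le e^{-\eps}.
\]
The tail bound follows, and so $\E c=O(\eps m)$. Finally $\chi(\gamma)\le e\,\E c/m$, because $b<v$ and $v+\gamma\le m$.
\end{proof}

\section{Overview of proof}

Define
\[
X=\exp\big(2(C_2+C_4+\cdots)\big),\qquad W=W_0X,\qquad B=X\cdot\Dc(C_1+C_2+C_3+\cdots).
\]
For $\ell\ge1$, the series $X_\ell$ and $B_\ell$ are admissible. They are weighted counts of \emph{complex} multigraphs, meaning those whose components all have positive excess. For even $\ell$ we have $B_\ell=\Dc X_\ell/2$. The proof of Theorem~\ref{thm:main} has five steps.
\begin{enumerate}
\item We express the coefficients of $W$ exactly as sums of residues of a rational function. For odd excess we do the same for $W_0B$, up to a term involving $W$ (Section~\ref{sec:cancel}).
\item We estimate the residue sums by a local limit theorem, and study the saddle point (Sections~\ref{sec:tools} and~\ref{sec:saddle}).
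\item We compare neighbouring coefficients to show that $\theta$ is concentrated at $\lambda$. This removes the factor $W_0$ and gives a formula for $[B]_{N,M}$ (Section~\ref{sec:complex}).
\item We show that disconnected multigraphs account for a fraction $O(\ell^{-3/2})$ of $[B]_{N,M}$, which yields (a) (Section~\ref{sec:combine}).
\item We prove (b) and (c) directly (Section~\ref{sec:rest}).
\end{enumerate}

\section{Cancelling the trees}\label{sec:cancel}

Let $n\ge k$ and $\ell=qm-n\ge1$, so that $m\ge2$. We use three linked variables $s$, $w=s+n/2$ and $z=s+n$, and define
\begin{gather*}
D=(z)_k-s^{(k)},\qquad \eta=\frac{s^{(k)}}{(z)_k},\qquad f=\frac{D^m}{(z)_{n+1}},\qquad \Psi_{n,m}(s)=m\ln D-\int_s^z\ln t\dd t,\\
\lambda=\frac{kqm\,\eta}{s(1-\eta)},\qquad G=\frac{kqm}2\cdot\frac{1+\eta}{1-\eta}-w .
\end{gather*}
These agree with the earlier definitions when $(n,m)=(N,M)$. Note the identity
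\begin{equation}\label{eq:G}
G+s(1-\lambda)=(kqm-n)/2 .
\end{equation}
Let $G_*=1$ if $\ell$ is even and $G_*=G$ if $\ell$ is odd. Let $R_{n,m}$ be the sum of the residues of $G_*f$ at its finite poles.

With $\beta_i=n/2-i$ we have $(z)_k=\prod_{i<k}(w+\beta_i)$ and $s^{(k)}=\prod_{i<k}(w-\beta_i)$, where the indices start at $0$. Hence, as functions of $w$, both $G$ and $G_*f$ are odd.

\begin{prop}\label{prop:exact}
If $\ell$ is even, then $[W]_{n,m}=R_{n,m}$. If $\ell$ is odd, then
\[
[W_0B]_{n,m}=R_{n,m}+[T(1-u)W]_{n,m}.
\]
\end{prop}
\begin{proof}
Let $\bar H=H(-x,(-1)^qy)$. This substitution multiplies $C_j$ by $(-1)^j$. Trees have odd excess, so $H\bar H=\exp(2C_0+2C_2+\cdots)=W$. Thus
\[
[W]_{n,m}=\sum_{i=0}^n\frac{(-1)^{n-i}}{i!\,(n-i)!}\big((i)_k+(-1)^q(n-i)_k\big)^m,
\]
and the $i$th term is the residue of $f$ at $z=i$.

In the same way, $[(\Dc H)\bar H]_{n,m}$ is the sum of the residues of
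\[
\Big(kqm\frac{(z)_k}D-z\Big)f=\Big(G+\frac{kqm-n}2\Big)f .
\]
If $\ell$ is odd, then $f$ is even in $w$, so this sum is $R_{n,m}$. On the other hand $(\Dc H)\bar H=(\Dc C)W$, and its terms of odd excess are those of $W_0B-T(1-u)W$.
\end{proof}

Next we locate the zeros of $D$. Put $k'=\min\{k,n-q\}$ and $\beta_*=\max\{0,q-n/2\}$. Since $\beta_{n-i}=-\beta_i$, the factors with $k'\le i<k$ cancel in $\eta$. Hence
\begin{equation}\label{eq:eta}
\eta=\prod_{i<k'}\frac{w-\beta_i}{w+\beta_i},\qquad \beta_i>0\ \text{ for }i<k',\qquad \sum_{i<k'}2\beta_i=k(n-q).
\end{equation}

\begin{lem}\label{lem:zeros}
\begin{enumerate}
\item[(i)] Every zero $w$ of $D$ is either purely imaginary (possibly $0$) or one of the $\beta_i$ with $k'\le i<k$. The latter lie in $[-\beta_*,\beta_*]$.
\item[(ii)] The zeros $\pm\mathrm it$ with $t>0$ are simple. They occur where $\Theta_0(t):=\sum_{i<k'}\arctan(\beta_i/t)$ is a multiple of $\pi$.
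\item[(iii)] $G$ is a positive linear combination of $w$ and the functions $w/(w^2+t^2)$, where $t\ge0$ and $\mathrm it$ is a pole of $G$.
\end{enumerate}
\end{lem}
\begin{proof}
Dividing $D$ by the cancelled factors leaves $\prod_{i<k'}(w+\beta_i)-\prod_{i<k'}(w-\beta_i)$, which vanishes exactly where $\eta=1$. We have $|\eta|<1$ for $\operatorname{Re}w>0$ and $|\eta|>1$ for $\operatorname{Re}w<0$. Also $\eta=e^{2\mathrm i\Theta_0(t)}$ at $w=\mathrm it$. This proves (i) and (ii).

The odd function $(1+\eta)/(1-\eta)$ has positive real part in the right half-plane. Its poles are therefore simple, with positive residues. Since $G\sim w(\ell+q)/(n-q)$ at infinity, (iii) is the partial fraction expansion of $G$.
\end{proof}

\section{Tools}\label{sec:tools}

We need a local limit theorem that allows summands with large variance. A geometric variable of ratio $p$ takes the value $j\ge0$ with probability $(1-p)p^j$.

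\begin{lem}\label{lem:llt}
Let $K,\Lambda\ge1$. Let $S$ be a finite sum of independent Bernoulli and geometric variables, each of variance at most $\Lambda^2$, and let $\sigma^2=\operatorname{Var}S=V\Lambda^2$. If $V$ is large enough and $h$ is an integer with $|h-\E S|\le K\Lambda$, then
\[
\P(S=h)=\frac{1+O(K^2/V)}{\sqrt{2\pi}\,\sigma}.
\]
\end{lem}
\begin{proof}
The characteristic function of a summand of variance $v$ has modulus at most $(1+2v(1-\cos t))^{-1/2}$. By concavity of the logarithm,
\[
|\E e^{\mathrm itS}|\le\big(1+2\Lambda^2(1-\cos t)\big)^{-V/2}.
\]
Substitute $t=y/\sigma$ in the inversion formula. For $|y|\le\pi\sigma$ the last bound is at most $(1+4y^2/(\pi^2V))^{-V/2}$, whose integral over $|y|>V^{1/4}$ is $O(1/V)$.

A summand has third cumulant $O(\Lambda v)$. The logarithm of its characteristic function has fourth derivative $O(\Lambda^2v)$ for $|t|\le1/(4\Lambda)$. The first and third cumulants affect only the argument, so for $|y|\le V^{1/4}$,
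\[
\operatorname{Re}\E e^{\mathrm it(S-h)}=e^{-y^2/2}\big(1+O((K^2y^2+y^4+y^6)/V)\big).
\]
Integrating gives the result.
\end{proof}

By Lemma~\ref{lem:zeros}(iii), $G_*f$ is a positive combination of odd functions $\tilde f$, each of the form $f$, $wf$ or $wf/(w^2+t^2)$. Fix one of them and write its degree as $2h-1$, so that $|h-\ell/2|\le1/2$. Then $\tilde f/w$ is a rational function of $w^2$. By Lemma~\ref{lem:zeros} its zeros $\zeta$ and poles $\zeta'$ are real, with $\zeta\le\beta_*^2\le\zeta'\le n^2/4$. The poles include $\beta_i^2$ whenever $\beta_i>\beta_*$. With $\omega=w^2-\beta_*^2$ we obtain
\begin{equation}\label{eq:PF}
\frac{\omega\tilde f}w=\text{const}\cdot\omega^h\prod_\zeta\Big(1+\frac{\beta_*^2-\zeta}\omega\Big)\prod_{\zeta'}\Big(1-\frac{\zeta'-\beta_*^2}\omega\Big)^{-1}.
\end{equation}
The sum of the residues of $\tilde f$ is the constant term of \eqref{eq:PF} when it is expanded in powers of $1/\omega$. For any $s>0$ it therefore equals
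\begin{equation}\label{eq:prob}
\frac{\omega\tilde f}w\,\P(S=h).
\end{equation}
Here $S$ is a sum of independent Bernoulli variables of means $(\beta_*^2-\zeta)/(w^2-\zeta)$ and geometric variables of ratios $(\zeta'-\beta_*^2)/\omega$. The largest ratio is $1-sz/\omega$. Set $\Lambda=\omega/(ws)\ge\omega/(sz)\ge1$. Then each summand has mean at most $\Lambda$, and variance at most $\Lambda$ times its mean.

\begin{lem}\label{lem:R}
Write $\Psi=\Psi_{n,m}$ and let $s>0$.
\begin{enumerate}
\item[(i)] We have $0\le R_{n,m}\le2G_*e^{\Psi(s)}$.
\item[(ii)] If $K\ge1$ and $|s\Psi'(s)|\le K$, then $\E S=h+O(K\Lambda)$ and $4\Lambda^{-2}\operatorname{Var}S=s^2\Psi''(s)+O(K)$.
\item[(iii)] If in addition $s\ge1$ and $s^2\Psi''(s)/K^2$ is large enough, then
\[
R_{n,m}=\Big(1+O\Big(\frac{K^2}{s^2\Psi''(s)}+\frac1s\Big)\Big)\frac{2G_*e^{\Psi(s)}}{\sqrt{2\pi sz\Psi''(s)}} .
\]
\end{enumerate}
\end{lem}
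\begin{proof}
The geometric summand of largest ratio gives $\P(S=h)\le sz/\omega$. So \eqref{eq:prob} is at most $2s\tilde f$. Since $sf=D^m/\prod_{i=1}^n(s+i)\le e^\Psi$, this proves (i).

Write $\ln(\omega\tilde f/w)=\Psi+\psi$. Comparing $\sum_{i=0}^n(s+i)^{-j}$ with its integral for $j=1,2$, and using $w-\beta_*\ge s$, gives $\psi'=O(1/s)$ and $\psi''=O(1/s^2)$. By \eqref{eq:PF}, the first two derivatives of $\Psi+\psi$ with respect to $\ln\omega$ are $h-\E S$ and $\operatorname{Var}S$. Now $\mathrm dw/\mathrm d\ln\omega=\omega/(2w)=s\Lambda/2$, and the derivative of $\omega/(2w)$ in $w$ lies in $[0,1]$. The chain rule gives (ii).

For (iii), apply Lemma~\ref{lem:llt} to \eqref{eq:prob}, and use $f=(1+O(1/s))e^\Psi/\sqrt{sz}$.
\end{proof}

\section{The saddle point}\label{sec:saddle}

In this section $s$ minimises $\Psi=\Psi_{n,m}$. We put
\[
d=\ln(z/s),\qquad\kappa=kd,\qquad\Phi(n,m)=e^{\Psi(s)} .
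\]
The equation $\Psi'(s)=0$ reads $mD'/D=d$. We shall also write
\begin{equation}\label{eq:P}
D=P(w+a)-P(w-a),\qquad P(t)=(t+q/2)_k,\qquad a=(n-q)/2 .
\end{equation}
Here $P'(t)=k\prod_{i=1}^q(t-t_i)$, where the $t_i$ lie in $[-q/2,q/2]$ and have sum zero.

\subsection{Bounds for every positive excess}

\begin{lem}\label{lem:basic}
For $n\ge k$ and $\ell\ge1$ we have
\[
\frac nd\le w\le z\le n+\frac nd,\qquad qm\le dz,\qquad \ell\le nd\le m\kappa,\qquad\ell\le m\kappa^2 .
\]
Moreover $G=O(kqm)$ and $\eps w=O(kqm)$.
\end{lem}
\begin{proof}
The first chain follows from $d=\int_s^z\mathrm dt/t\ge n/w$ and $z=n/(1-e^{-d})$. On $[w-a,w+a]$, convexity gives $P''(t)/P'(t)\ge q/t\ge q/z$. Hence $D'/D\ge q/z$, and so $qm\le dz\le nd+n$. As $n\le qm$, we get $\ell\le nd\le m\kappa$.

To prove $\ell\le m\kappa^2$ we may now assume that $d<1$, so $w>n$. We have
\begin{equation}\label{eq:ell}
\ell=m\Big(q-\frac{wD'}D\Big)+\int_{-n/2}^{n/2}\frac{t^2\dd t}{w^2-t^2}.
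\end{equation}
A pair of zeros $\pm\mathrm it$ of $D$ contributes $2t^2/(w^2+t^2)$ to the bracket, and a pair of real zeros contributes at most $0$. By Lemma~\ref{lem:zeros}(ii), the $j$th largest such $t$ is at most $kn/(2\pi j)$. So the bracket is at most $k^2n^2/(12w^2)\le\kappa^2/12$. The integral is at most $n^3/(9w^2)\le m\kappa^2/9$. Thus $\ell\le m\kappa^2$, and it follows that $\eps w\le n+kn$.

By \eqref{eq:eta}, $\eta\le e^{-k(n-q)/w}$. Therefore
\[
0<G\le \frac{kqm}2+\frac{w(\ell+q)}{n-q}.
\]
If $n\ge3q/2$, then $w/(n-q)\le3+3/d\le3+3km/\ell$. Otherwise $\ell\ge2q-n\ge n/3$, so $d\ge1/3$ and $w\le4n\le6k$. Since $\ell+q\le qm$, both cases give $G=O(kqm)$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $n\ge k$ and $\ell\ge1$, and write $\Phi=\Phi(n,m)$. If $\ell$ is even, then $[W]_{n,m}\le2\Phi$ and $[X]_{n,m}=O(\eps\Phi)$. If $\ell$ is odd, then $[W_0B]_{n,m}=O(kqm\Phi)$. In both cases $[B]_{n,m}=O(kqm\,\eps\Phi)$.
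\end{prop}
\begin{proof}
The even case follows from Proposition~\ref{prop:exact} and Lemmas~\ref{lem:R}(i) and~\ref{lem:b}. In the odd case the same results and Lemma~\ref{lem:basic} give $R_{n,m}=O(kqm\Phi)$. The term $[T(1-u)W]_{n,m}$ vanishes if $n=k$. Otherwise it is
\[
O(\eps)[W]_{n-1,m}=O(\eps)\,e^{\Psi_{n-1,m}(s+1)}=O\big(\eps(s+1)\Phi\big)=O(kqm\Phi).
\]
Now apply Lemma~\ref{lem:b} to $B_\ell$.
\end{proof}

\subsection{Bounds under the hypotheses of part (a)}

From here to the end of Section~\ref{sec:combine}, we assume the hypotheses of Theorem~\ref{thm:main}(a). Symbols without further indication refer to $(N,M)$ and its saddle point. Let $L=\min\{\ell,s\}$.

\begin{lem}\label{lem:fine}
\begin{enumerate}
\item[(i)] We have $s\ge\mu$, $\ 1/M\le k/N\le\kappa/\ell$, and $k^2/s=O(\kappa^2/L)$.
\item[(ii)] We have $s^2\Psi''(s)=\Omega(L)$. If $N\ge2q$, then $sz\Psi''(s)=O(\ell)$.
\item[(iii)] We have $1-\eta=\Omega(\min\{1,\kappa\})$ and $0<1-\lambda=\Theta(\min\{1,\kappa\})$. For every fixed $p$, we have $\lambda e^{d/2}=O_p((1+\kappa)^{-p})$.
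\end{enumerate}
\end{lem}
\begin{proof}
(i) As $\eta$ increases with $s$, we have $D'/D\le\sum_{i<k}1/(z-i)\le\ln(z/(z-k))$. Hence $s=ze^{-d}\ge z(1-k/z)^M\ge\mu$. The second claim follows from $N\le kM$ and $\ell\le Nd$. For the third, $k\le\kappa$ if $d\ge1$, while $s\ge N/(2d)\ge\ell/(2d^2)$ if $d<1$.

\smallskip
(ii) Take $S$ as in \eqref{eq:prob}, with $\tilde f=f$ or $wf$, and let $\sigma^2$ be its variance. By Lemma~\ref{lem:R}(ii), the lower bound will follow from $\sigma^2=\Omega(L\Lambda^2)$. Let $N_*=N/2-\beta_*$. There are three cases.

\emph{Case 1: $w\ge3N$.} Here $\Lambda\le6/5$ and $\Theta_0(w/3)\ge2\Theta_0(w)$. So $D$ has at least as many zeros $\mathrm it$ with $w/3\le t<w$ as with $t\ge w$. The former give Bernoulli variables with means in $[1/10,2/3]$. Every summand not arising from the latter has variance at least a third of its mean. Hence $\sigma^2=\Omega(\E S)=\Omega(\ell)$.

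\emph{Case 2: $w<3N$ and $s\le30N_*$.} Consider the poles $\beta_i^2$ with $0\le i\le\min\{s,N_*\}/2$. The corresponding ratio $p$ satisfies
\[
p=\frac{(\beta_i-\beta_*)(\beta_i+\beta_*)}{(s+N_*)(w+\beta_*)}=\Omega(1),\qquad 1-p=\frac{(s+i)(z-i)}\omega\le\frac4\Lambda .
\]
These $\Omega(s)$ summands each have variance $p/(1-p)^2=\Omega(\Lambda^2)$.

\emph{Case 3: $w<3N$ and $s>30N_*$.} Now $\beta_*>2N/5$ and $\Lambda\le3$. As $M\ge2$, there are $\Omega(N)$ zeros $\beta_i^2$ with $0<\beta_i\le\beta_*/2$. Each gives a Bernoulli variable of mean $p=\Omega(1)$ with $1-p\ge\omega/w^2\ge s/(3N)$. Hence $\sigma^2=\Omega(s)$.

If $N\ge2q$, then $\Lambda=w/s$. From $\sigma^2\le\Lambda\E S$ we get $s^2\Psi''(s)=O(\ell s/w)+O(1)$. The last term can be absorbed because the left side is large. This gives the upper bound.

\smallskip
(iii) Note that $(N-k)^2\ge N\mu$, so $k'\ge2$. Let $\tau=-\ln\eta$. By \eqref{eq:eta},
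\[
\tau\ge d,\qquad\tau\ge k(N-q)/z,\qquad\eta\le\frac{s(s+1)}{z(z-1)}\le4e^{-2d}.
\]
If $q\le3N/4$, then $kN/z\le4\tau$. Otherwise $\ell\ge N/2$, so $d\ge1/2$ and $z\le3N$. Then $\tau\ge\sqrt N/4$ and $kN/z\le16\tau^2$. In either case
\[
\kappa\le(1+d)kN/z\le16\tau(1+\tau)^2,
\]
so $\tau=\Omega(\min\{\kappa,\kappa^{1/3}\})$. This gives the bound on $1-\eta$. It also gives the last claim, because $qM\le dz$ implies
\[
\lambda e^{d/2}\le\frac{\kappa e^{3d/2}\eta}{1-\eta}\le\frac{3\kappa\,\eta^{1/4}}{1-\eta}.
\]
It remains to estimate $1-\lambda$ when $\kappa=O(1)$. Then $s=\Theta(N/d)$, and \eqref{eq:P} gives
\[
P'(w-a)=\big(1+O(k/N)\big)\frac{ks^{(k)}}s,\qquad\ln\frac{P'(w+a)}{P'(w-a)}=\big(1+O(k/N)\big)qd .
\]
Using $MD'=dD$, we find that
\begin{equation}\label{eq:lambda}
\lambda=qd\,\frac{ks^{(k)}}{sD'}=\big(1+O(k/N)\big)\frac{qd}{e^{qd}-1}.
\end{equation}
Since $k/N\le\kappa/\ell$, it follows that $0<1-\lambda=\Theta(\kappa)$.
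\end{proof}

\section{Counting complex multigraphs}\label{sec:complex}

Let
\[
\Mc=\frac{e^{\Psi(s)}}{(kq)^M\,M!\,e^{N/q}\sqrt{2\pi sz\Psi''(s)}},\qquad\phi(t)=te^{1-t}.
\]

\begin{thm}\label{thm:B}
We have $\nc B_{N,M}=(1+O(1/L))(kqM-N)(1-\lambda)e^\lambda\Mc$.
\end{thm}

We state two lemmas, deduce the theorem, and then prove the lemmas. Fix a small absolute constant $\kappa_0\le1/100$. The constant $L_0$ is chosen after it. Put
\[
J=\begin{cases}\lceil\kappa^{-2}\rceil&\text{if }\kappa\le\kappa_0\quad\text{(the \emph{sparse} range)},\\
1&\text{if }\kappa_0<\kappa\le L^{1/10}\quad\text{(the \emph{middle} range)},\\
0&\text{if }\kappa>L^{1/10}\quad\text{(the \emph{dense} range)}.\end{cases}
\]
A \emph{neighbour} is a pair $(n,m)=(N-qj-\delta,M-j)$ with $0\le j\le4J$ and $\delta\in\{0,1\}$. Its excess is $\ell+\delta$. Let $e_0=1/L$, and let $e_j=(1+\kappa)^2/L$ for $j>0$.

\begin{lem}\label{lem:nbr}
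For a neighbour $(n,m)$,
\[
\frac{R_{n,m}}{(kq)^m\,m!\,e^{n/q}}=2\Mc\,\phi(\lambda)^j\big(se^{(1-\lambda)/q}\big)^\delta\times
\begin{cases}1+O(e_j)&\text{if $\ell+\delta$ is even},\\ G+O(kqMe_j)&\text{if $\ell$ is odd and $\delta=0$}.\end{cases}
\]
\end{lem}

\begin{lem}\label{lem:conc}
In the sparse or middle range, let $(n,m)$ be a neighbour with $j\le2J$. Let $F$ be admissible of the same excess, with $\nc{W_0F}_{n,m}>0$. Suppose that
\[
\nc{W_0F}_{n-qi,m-i}=(1+O(e_1))\,\phi(\lambda)^i\,\nc{W_0F}_{n,m}\qquad\text{for }i=J,2J .
\]
Then, for $0<\gamma\le1$,
\begin{equation}\label{eq:chi}
\chi(\gamma)=(1+O(1/L))(1-\lambda)e^{\gamma\lambda}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
First consider the sparse and middle ranges. If $\ell$ is even, Proposition~\ref{prop:exact} and Lemma~\ref{lem:nbr} verify the hypothesis of Lemma~\ref{lem:conc} for $F=X_\ell$ at $(N,M)$. By Lemma~\ref{lem:b}(ii),
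\[
\nc X_{N,M}=(1+O(1/L))\,2(1-\lambda)e^\lambda\Mc .
\]
The result follows, since $B_\ell=\Dc X_\ell/2$.

If $\ell$ is odd, apply the same argument to $F=X_{\ell+1}$ at $(N-qj-1,M-j)$, for $j\in\{0,J,2J\}$. The second identity of Lemma~\ref{lem:b}(ii) gives
\[
\nc{T(1-u)W}_{N-qj,M-j}=e^{-1/q}\chi(1/q)\nc W_{N-qj-1,M-j}=(1+O(e_j))\,2\Mc\,\phi(\lambda)^js(1-\lambda).
\]
Add the estimate for $R_{N-qj,M-j}$ and use \eqref{eq:G}, in which both terms on the left are positive. This yields
\[
\nc{W_0B}_{N-qj,M-j}=(1+O(e_j))(kqM-N)\Mc\,\phi(\lambda)^j .
\]
So Lemma~\ref{lem:conc} applies to $F=B_\ell$ at $(N,M)$, and the result follows.

In the dense range we take the same steps with $j=0$, and need only justify \eqref{eq:chi} at $(N-\delta,M)$ each time. Here $\lambda=O(1/L)$ by Lemma~\ref{lem:fine}(iii), and $\chi(\gamma)=1+O(\E\theta)$. So it suffices to show that $\E\theta=O(1/L)$. By Lemma~\ref{lem:b}(i) we may assume that $N-\delta>2q$, and then $sz\Psi''(s)=O(\ell)$. Evaluating $\Psi_{N-\delta-q,M-1}$ at $s+\delta+q$ gives
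\[
\Phi(N-\delta-q,M-1)\le e^{\Psi(s)}\frac{(s+1)^{(q)}(s+k)^\delta}{D}=e^{\Psi(s)}\frac{\lambda(s+k)^\delta}{kqM}.
\]
In the formula for $\E r_1$ in Lemma~\ref{lem:b}(iv), bound the numerator by Proposition~\ref{prop:upper}. The denominator has already been estimated at each step. We obtain
\[
\E\theta\le\E r_1=O\big(\sqrt\ell\,\lambda(1+k/s)\big).
\]
Now $k/s=O(\kappa^2)$. Also $\ell\le Nd\le sde^d$, so $\ell\le L\kappa e^d$. Hence $\E\theta=O(\sqrt L\,\kappa^3\lambda e^{d/2})$. This is $O(1/L)$ by Lemma~\ref{lem:fine}(iii), since $L<\kappa^{10}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:nbr}}

\emph{The sparse range.} Let $Q=M\kappa^2\ge\ell$. Then $N\ge qM/2$, $kN/w\le\kappa$ and $J\le2M/Q$. Regard $m$, $\ell'=qm-n$ and $w$ as complex variables in the polydisc centred at the saddle point data, with radii $M/10$, $Q$ and $w/10$. By \eqref{eq:P}, on this polydisc
\[
\frac D{k(n-q)w^q}=\frac1{2a}\int_{-a}^a\prod_{i=1}^q\Big(1+\frac{t-t_i}w\Big)\dd t=1+O(\kappa^2),
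\]
because the linear terms integrate to zero. Similarly,
\[
(z)_k+s^{(k)}=2w^k(1+O(\kappa^2)),\qquad\frac{n-q}{qm}=1+O(\kappa^2),\qquad\int_s^z\ln t\dd t=n\ln w+O(Q).
\]
Put $\Xi=\Psi_{n,m}-m\ln(kqm/e)-n/q$. Then $\Xi$ and $G$ are holomorphic on the polydisc, and
\[
\Xi=\ell'\ln w+O(Q),\qquad G=O(\kappa^2|w|)=O(kqM).
\]

Move from $(N,M)$ to the neighbour with $w$ fixed. Each variable moves by $O(1/Q)$ times its radius. By Cauchy's estimates, $w\Psi'$ and $w^2\Psi''$ change by $O(1)$, and $G$ changes by $O(kqM/Q)$. The function $\Xi$ changes by its linear term plus $O(1/Q)$. The quantities $s$, $z$ and $m!/(m/e)^m$ change by factors $1+O(1/Q)$.

Since $\Psi'(s)=0$, the linear term may be computed in the coordinates $(n,m)$ with $z$ fixed. At the saddle point,
\begin{align*}
\partial_n\Xi&=\frac{M\eta}{1-\eta}\sum_{i<k}\frac1{s+i}-\ln s-\frac1q=\frac{\lambda-1}q-\ln s+O(1/s),\\
\partial_m\Xi&=\ln\frac D{kqM}=q\ln s-\ln\lambda+O(k^2/s).
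\end{align*}
Here $k^2/s=O(\kappa/M)$. So $\Xi$ changes by
\[
j\ln\phi(\lambda)+\delta\big(\ln s+(1-\lambda)/q\big)+O(1/Q).
\]
The claim now follows from Lemma~\ref{lem:R}(iii) with $K=O(1)$ and Lemma~\ref{lem:fine}(ii).

\medskip\noindent
\emph{The middle and dense ranges.} This time we keep $z$ fixed, so that $s$ is replaced by $s+t$ with $t=qj+\delta$. Then $\eta$ becomes $\tilde\eta=\eta\prod_{i<k}(1+t/(s+i))$, and $\Psi$ changes by
\[
\Delta=-j\ln D+(M-j)\ln\frac{1-\tilde\eta}{1-\eta}+\int_s^{s+t}\ln y\dd y .
\]
Regard $\Delta$ as a function on the complex disc about the saddle point of radius $\alpha s/(1+\kappa)$, where $\alpha$ is a small constant. On this disc $(\ln\eta)'=O(kN/(sz))=O(\kappa/s)$ by \eqref{eq:eta}. As $1-\eta=\Omega(1)$ at the centre, each of $\eta$, $1-\eta$ and $\lambda$ varies by a factor $1+O(\alpha)$.

If $j=0$ and $\delta=1$, the middle term of $\Delta$ equals $M\ln(1-\lambda/(qM))$, which is $O(\lambda)$ on the disc. Cauchy's estimates and Lemma~\ref{lem:fine} give, at the centre,
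\[
\Delta=\ln s-\lambda/q+O(1/L),\qquad s\Delta'=O(1),\qquad s^2\Delta''=O(1).
\]
If $j>0$, we are in the middle range, $t=O(k)$, and both $k^2/s$ and $1/M$ are $O(e_j)$. Then $\tilde\eta/\eta-1=(1+O(e_j))kt/s$ and $D=(1+O(e_j))kqMs^q/\lambda$. So throughout the disc
\[
\Delta=j\ln\frac\lambda{kqM}+\delta\ln s-\frac{t\lambda}q+O(e_j).
\]
This varies by $O(1)$, so $s\Delta'=O(1+\kappa)$ and $s^2\Delta''=O((1+\kappa)^2)$ at the centre. From its definition, $G$ changes by $O(kqMe_j)$.

Now apply Lemma~\ref{lem:R}(iii), with $K=O(1)$ if $j=0$ and $K=O(1+\kappa)$ otherwise. The change in the normalisation contributes the factor $(kq)^j(M)_je^{t/q}$, and the claim follows.\qed

\subsection{Proof of Lemma~\ref{lem:conc}}

Use the notation of Lemma~\ref{lem:b}. In both ranges $1/v=O(k/N)=O(\kappa/\ell)$. In the sparse range $J/v=O(J/M)=O(1/\ell)$. In the middle range $\E\theta\le\E r_1=O(\lambda)$. By Lemma~\ref{lem:fine}(iii), in both ranges
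\begin{equation}\label{eq:small}
J\,\E\theta/v=O(1/L),\qquad\E\theta/v=O((1-\lambda)/L).
\end{equation}

We claim that $r_i=\phi(\theta)^i+O(i\theta/v)$ for $1\le i\le2J$. If $b<i$, then $r_i=0$. In that case either $\theta=0$, or $i\ge2$ and $\phi(\theta)^i\le e^2\theta^2=O(i\theta/v)$. If $b\ge i$, put $\theta_p=(b-p)/(v-p)$. Then
\[
r_i=\prod_{p<i}e\theta_p\Big(1-\frac1{v-p}\Big)^{b-p-1}=(1+O(i/v))\,\phi(\theta)\prod_{1\le p<i}\phi(\theta_p).
\]
The last product lies between $\phi(\theta_i)^{i-1}$ and $\phi(\theta)^{i-1}$. These differ by $O(i/v)$, because $1-\theta_i=(1+O(i/v))(1-\theta)$ and $(1-y)\frac{\mathrm d}{\mathrm dy}\phi(y)^{i-1}$ is bounded on $[0,1]$ uniformly in $i$. This proves the claim.

Let $Y=\phi(\theta)^J-\phi(\lambda)^J$. Since $\phi(\lambda)e_1=O(1/L)$, the hypothesis, the claim and \eqref{eq:small} give
\[
\E Y=O(1/L),\qquad\E Y^2=O(1/L).
\]
Let $U=(\theta-\lambda)/(1-\lambda)$. We next show that, outside a negligible event,
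\begin{equation}\label{eq:YU}
|Y|=\Omega(|U|)\quad\text{and}\quad Y=\alpha U+O(U^2),\quad\text{where $\alpha=\Theta(1)$ is nonrandom}.
\end{equation}
In the middle range this always holds, since $\phi$ is increasing and concave on $[0,1]$ and $1-\lambda=\Omega(1)$.

In the sparse range it holds when $c\le43\kappa m$. Indeed, then $1-\theta\le43\kappa<1/2$, and $J(1-\lambda)^2=\Theta(1)$. So between $\lambda$ and $\theta$ we have $\mathrm dY/\mathrm dU=\Theta(1-U)$ and $\mathrm d^2Y/\mathrm dU^2=O(1)$. For the remaining event, note that $\eps(n,m)\le2\kappa$. Lemma~\ref{lem:b} gives $\P(c\ge(42+y)\kappa m)\le e^{-\ell y/2}$ and $|U|=O(1+c/(\kappa m))$. So the event $c>43\kappa m$ contributes $O(e^{-\ell/2})$ to all the moments involved.

It follows from \eqref{eq:YU} that $\E U^2=O(1/L)$, and then that $\E U=O(1/L)$. Finally,
\[
\Big(1-\frac b{v+\gamma}\Big)\Big(1+\frac\gamma v\Big)^b=(1-\theta)e^{\gamma\theta}+O(\theta/v),
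\]
and
\[
(1-\theta)e^{\gamma\theta}=(1-\lambda)e^{\gamma\lambda}\big(1+(\gamma(1-\lambda)-1)U+O(U^2)\big).
\]
Taking expectations and using \eqref{eq:small} proves \eqref{eq:chi}.\qed

\section{From complex to connected hypergraphs}\label{sec:combine}

\subsection{Proof of Theorem~\ref{thm:main}(a)}

\begin{lem}\label{lem:conn}
We have $[\Dc C]_{N,M}=(1+O(\ell^{-3/2}))[B]_{N,M}$.
\end{lem}
\begin{proof}
By the definition of $B$,
\begin{equation}\label{eq:split}
[B]_{N,M}-[\Dc C]_{N,M}=\sum\binom M{m_1}[\Dc C]_{n_1,m_1}[X]_{n_2,m_2}.
\end{equation}
The sum is over $n_1+n_2=N$ and $m_1+m_2=M$, with $n_i\ge k$ and with excesses $\ell_1\ge1$ and $\ell_2\ge2$. It is empty unless $N\ge2k$, which we now assume. Write $\Phi=\Phi(N,M)$, $p=M+\ell$, $p_i=m_i+\ell_i=km_i-n_i$ and $\alpha_i=n_i/N$. Theorem~\ref{thm:B} and Lemmas~\ref{lem:basic} and~\ref{lem:fine} give
\begin{equation}\label{eq:lower}
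[B]_{N,M}=\Omega\big(kqM\,\eps\,\Phi/\sqrt\ell\,\big)=\Omega\big(kqM\,\Phi/\sqrt p\,\big).
\end{equation}

We have $(\alpha_iz)_k\le\alpha_i^k(z)_k$ and $(\alpha_is)^{(k)}\ge\alpha_i^ks^{(k)}$. Evaluating $\Psi_{n_i,m_i}$ at $\alpha_is$ therefore gives
\[
\frac{\Phi(n_1,m_1)\Phi(n_2,m_2)}\Phi\le\alpha_1^{p_1}\alpha_2^{p_2}\le\frac{p_1^{p_1}p_2^{p_2}}{p^p}=O\Big(\sqrt{\frac p{p_1p_2}}\Big)\binom p{p_1}^{-1}.
\]
Now use $[\Dc C]_{n_1,m_1}\le[B]_{n_1,m_1}$, Proposition~\ref{prop:upper} and $\eps(n_i,m_i)\le\sqrt{2\ell_i/p_i}$. A term of \eqref{eq:split} is at most $O(kq\Phi)$ times
\[
m_1\frac{\sqrt{p\,\ell_1\ell_2}}{p_1p_2}\cdot\frac{\binom M{m_1}}{\binom p{p_1}}
=\sqrt{\frac p{\ell_1\ell_2}}\cdot\frac{m_1\binom{p_1-1}{m_1}\binom{p_2-1}{m_2}}{\binom p\ell\binom\ell{\ell_1}} .
\]
For fixed $\ell_1$, the sum of the last numerator over $0\le m_1\le M$ is
\[
\ell_1[t^{M-1}](1-t)^{-\ell-1}=\frac{\ell_1M}p\binom p\ell .
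\]
By \eqref{eq:lower}, the ratio of \eqref{eq:split} to $[B]_{N,M}$ is thus
\[
O\Big(\sum_{\ell_1=1}^{\ell-2}\sqrt{\ell_1/\ell_2}\,\binom\ell{\ell_1}^{-1}\Big)=O(\ell^{-3/2}).\qedhere
\]
\end{proof}

Since $[\Dc C]_{N,M}=(kqM-N)C^*(N,M)/N!$, Theorem~\ref{thm:B} and Lemma~\ref{lem:conn} give
\[
C^*(N,M)=(1+O(1/L))\,N!\,\frac{(1-\lambda)e^{\lambda+\Psi(s)}}{\sqrt{2\pi sz\Psi''(s)}} .
\]
Here $1/L\le1/\ell+1/\mu$. Moreover $3\le k\le N-3$ and $M\le(N/k)\ln(N/\mu)$, so $\binom M2/\binom Nk=O(M^2/N^3)=O(1/\mu)$. Lemma~\ref{lem:simple} completes the proof of part (a).

\subsection{The order of the error}\label{sec:sharp}

Fix $k$ and a large even $\ell$, and let $N\to\infty$. Expanding \eqref{eq:P} gives $q-wD'/D\sim q(q-1)N^2/(12w^2)$. So \eqref{eq:ell} and \eqref{eq:lambda} give
\[
w^2\sim\frac{q^4M^3}{12\ell},\qquad sz\Psi''(s)\to2\ell,\qquad1-\lambda\sim\sqrt{3\ell/M}.
\]
The variable $S$ in \eqref{eq:prob} tends to a Poisson variable of mean $h=\ell/2$. Hence $[W]_{N,M}\sim e^{\Psi(s)}e^{-h}h^h/h!$.

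By the kernel decomposition, the coefficients $a_c$ of $X_\ell$ are asymptotic to a constant times $c^{3\ell-1}$. So $c/\sqrt M$ has limiting density proportional to $t^{3\ell-1}e^{-t^2/2}$. With the tail bound of Lemma~\ref{lem:b}, this gives
\[
\chi(1)\sim e\,\E c/M\sim e\sqrt{2/M}\;\Gamma\big(\tfrac{3\ell+1}2\big)\big/\Gamma\big(\tfrac{3\ell}2\big).
\]
In Stirling's series, these two estimates carry the corrections $-1/(6\ell)$ and $-1/(12\ell)$. By Lemma~\ref{lem:conn}, the ratio of $C_k(N,M)$ to the main term in (a) is
\[
1-\frac1{4\ell}+O(\ell^{-3/2})+o(1).
\]
So the term $1/\ell$ in the error cannot be reduced.

\section{The remaining ranges}\label{sec:rest}

We may assume that $N$ is large.

\subsection{Proof of Theorem~\ref{thm:main}(b)}

First suppose that $N^{-1/10}/2\le\mu\le N^{1/10}$. Then $M\ge2$, so $N-k\ge\sqrt{N\mu}$. Also $kM\le1.2N\ln N$. By Lemma~\ref{lem:simple} and a union bound, a uniformly random multigraph is simple with probability $1-O(N^{-1}\ln^2N)$, with or without conditioning on connectedness. It therefore suffices to estimate the probability that a random multigraph is connected.

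Let $I$ be its number of isolated vertices. Then
\[
\E(1+t)^I=\sum_i\binom Ni\frac{(N-i)_k^M}{(N)_k^M}\,t^i .
\]
Up to a constant factor, this is the reversal of the polynomial $(t^k\partial_t^k)^M(1+t)^N$, whose roots are real by Rolle's theorem. So, as in \cite{VM}, $I$ is a sum of independent Bernoulli variables. Their means $p_i$ satisfy $\sum p_i=\mu$, which shows that $\P(I=0)\le e^{-\E I}$ for any parameters. In our range,
\[
\sum p_i^2=\mu^2-\E(I)_2=\mu^2\Big(1-\Big(1-\frac1N\Big)\Big(1-\frac k{(N-1)(N-k)}\Big)^M\Big)=O(N^{-1/4}).
\]
Hence $\P(I=0)=(1+O(N^{-1/4}))e^{-\mu}$.

We next sum over cuts, as in \cite{BL}. Suppose that $I=0$ but the multigraph is disconnected. Then some set of size $a\in[k,N/2]$ contains $j\ge a/k$ edges, and the other edges lie in its complement and cover it. Given which edges lie on each side, the covering has probability at most $e^{-\mu_a}$, where $\mu_a=(N-a)(1-k/(N-a))^M$.

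We have $\mu-\mu_a\le a$. This is trivial if $a\ge\mu$, and otherwise it follows from $\ln(\mu/\mu_a)=O(aN^{-1}\ln N)$. Also $(N-a)_k/(N)_k\le(1-k/N)^a$ and $(a)_k/(N-a)_k\le(2a/N)^k$. So the event has probability at most
\[
e^{-\mu}\sum_{k\le a\le N/2}\frac{(e\mu)^a}{a!}\sum_{j\ge a/k}\frac{y_a^j}{j!},\qquad y_a=M(2a/N)^k .
\]
If $a\le N^{1/3}$, then $y_a^{1/k}\le N^{-1/4}$, and the $a$th term is at most $e(eN^{-0.15})^a$. If $a>N^{1/3}$, we use $y_a\le3.2(a/N)^2a\ln N$. The $a$th term is then at most
\[
\big(e^2N^{0.1+3.2(a/N)^2}/a\big)^a\le2^{-a},
\]
as one checks separately for $a\le N/5$ and $a>N/5$. The sum is $O(N^{-1/4})$, which proves (b) in this range.

Now suppose that $\mu<N^{-1/10}/2$. If $k>N/2$, any two edges meet, so a hypergraph without isolated vertices is connected. A random hypergraph has an isolated vertex with probability at most $\mu$, and we are done. If $k\le N/2$, each extra edge multiplies $\mu$ by at least $1/2$. So some $M'<M$ gives a value of $\mu$ in $[N^{-1/10}/2,N^{-1/10}]$. The proportion of connected hypergraphs is nondecreasing in $M$, so it is $1-O(N^{-1/10})$.\qed

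\subsection{Proof of Theorem~\ref{thm:main}(c)}

In this proof constants may depend on $\ell$. Either $M=1$ or $k\le(N+\ell)/2+1$, so $\binom M2/\binom Nk=O(1/N)$. By Lemma~\ref{lem:simple}, it suffices to prove that
\[
[C]_{N,M}=(1+O(N^{-1/4}))(kN/M)^Mq^{2\ell}g(M,\ell).
\]
For $\ell=-1$ this holds because $[C]_{N,M}=k^MN^{M-2}$ by \eqref{eq:lagrange}, and $g(M,-1)=M^{M-2}$.

For $\ell\ge0$ write $C_\ell=T^{-\ell}\sum_ca_cu^c$. Let $g_c$ be the sum of $1/|\mathrm{Aut}\,K|$ over the connected simple bipartite graphs $K$ with $c$ edge-nodes of degree at least $2$ and $c+\ell$ vertex-nodes of degree exactly $2$. Reading the vertex-nodes as edges, these are the $2$-cores of the multigraphs counted by $g(M,\ell)$. By \eqref{eq:lagrange} and Cayley's formula for rooted forests,
\begin{equation}\label{eq:two}
\frac{[C]_{N,M}}{(kN)^M}=\sum_{c\ge2}a_c(M)_c\frac{c-\ell/q}{(M-\ell/q)^{c+1}},\qquad
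\frac{g(M,\ell)}{M^M}=\sum_{c\ge2}g_c(M)_c\frac c{M^{c+1}} .
\end{equation}
We claim that, for $c\ge2$,
\[
g_c=\Theta(c^{3\ell-1})\qquad\text{and}\qquad a_c=\big(1+O(\min\{1/c,1/k\})\big)q^{2\ell}g_c .
\]
For $\ell=0$ we have $a_c=g_c=1/(2c)$. For $\ell\ge1$, a kernel with $r$ edges and prescribed node types has $(1+O(1/c))c^{r-1}/(r-1)!$ simple subdivisions with $c$ edge-nodes. Here $r\le3\ell$, with equality exactly for cubic kernels. As $g_c>0$, this gives the order of $g_c$.

Every weight in \eqref{eq:cores} is at most $q^{2\ell}$. For a cubic kernel, the weights summed over all choices of node types give $(1+(k-2))^{2\ell}=q^{2\ell}$. This gives the error $O(1/c)$. For any kernel, the weight is $(1+O(1/k))q^{2\ell}$ if all its nodes are edge-nodes, and $O(q^{2\ell-1})$ otherwise. This gives the error $O(1/k)$.

Corresponding terms of the sums in \eqref{eq:two} therefore have ratio
\[
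q^{2\ell}\Big(1+O\Big(\min\Big\{\frac1c,\frac1k\Big\}+\frac c{kM}\Big)\Big).
\]
Under weights of order $c^{3\ell}(M)_cM^{-c}$, the mean of $c$ is $O(\sqrt M)$ and the mean of $1/c$ is $O(M^{-1/2}\ln M)$. The total relative error is thus $O(\min\{1/k,\,M^{-1/2}\ln M\})$. This is $O(N^{-1/4})$ because $N\le kM$.\qed

\section*{Glossary}
\begin{tabular}{@{}ll}
$q$, $\ell$, $\mu$ & $k-1$, the excess $qM-N$, and $N(1-k/N)^M$\\
$H$, $C$, $T$ & series for all multigraphs, connected multigraphs and rooted trees\\
$u$, $\Dc$ & $kq\,yT^q$, and the derivation $kq\,y\partial_y-x\partial_x$\\
$X$, $B$ & weighted series for complex multigraphs\\
$W_0$, $W$ & $e^{-u}/(1-u)$, and $W_0X$\\
$w$, $z$, $d$, $\kappa$ & $s+n/2$, $s+n$, $\ln(z/s)$ and $kd$\\
$\eta$, $\lambda$, $G$, $R_{n,m}$ & defined at the start of Section~\ref{sec:cancel}\\
$b$, $c$, $\theta$, $\chi$ & defined after \eqref{eq:law}\\
$\Phi$, $\eps$, $L$ & $\min_se^{\Psi(s)}$, $\min\{1,\sqrt{\ell/m}\}$ and $\min\{\ell,s\}$
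\end{tabular}

\end{document}
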